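\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\e{\mathrm{e}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Difference equations with arbitrary transition points]
{Linear Difference Equations of Arbitrary Order with Arbitrary Transition Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Asymptotic solutions, uniform in any number of parameters $x$, are obtained for the system
\[
Y(n+1)=A(n,x)Y(n)
\]
of arbitrary order, and for its $q$-analogue uniformly up to $q=1$. The entries of $A$ may be algebraic, or may be built from real powers and analytic functions on compact sets. Nothing is assumed about the coalescence of the characteristic roots. We prove that finitely many formulas of Birkhoff--Trjitzinsky type cover all values of $n$ and $x$. We also prove that, in any one-parameter limit, every transition zone whose length tends to infinity is governed by a linear differential equation free of parameters. As illustrations we treat a transition point of multiplicity $d$ at the origin, where ${}_0F_{d-1}$ replaces the Bessel functions, and the Askey and $q$-Askey schemes with all parameters varying.
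\end{abstract}

\section{Introduction}

Orthogonal polynomials, and many other sequences of mathematical physics and combinatorics, are most simply described by a recurrence relation
\begin{equation}\label{1.1}
y(n+d)+a_{d-1}(n,x)y(n+d-1)+\dots+a_0(n,x)y(n)=0,
\end{equation}
where $x$ stands for the variable and for the parameters of the family. Often the recurrence is all that is known explicitly. One would therefore like to derive the asymptotics of the solutions from \eqref{1.1} alone, as is done for differential equations in Olver's book \cite{O}.

For fixed $x$ there is a general theory. Birkhoff \cite{B} and Birkhoff and Trjitzinsky \cite{BT} showed that, whatever the order, the solutions behave like combinations of expressions $(n!)^\mu\rho^n\e^{Q(n)}n^r(\log n)^k$, where $Q$ is a polynomial in a root of $n$. Wong and Li \cite{WL} gave an accessible treatment for $d=2$. For $q$-difference equations, see \cite{BG}.

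When $x$ varies with $n$, the roots of the \emph{characteristic equation}
\begin{equation}\label{1.2}
\rho^d+a_{d-1}\rho^{d-1}+\dots+a_0=0
\end{equation}
may coalesce, and these formulas cease to be uniform. Such \emph{transition points} have been studied one type at a time. For the three-term relation
\begin{equation}\label{1.3}
P_{n+1}-(A_nx+B_n)P_n+P_{n-1}=0,\quad
A_n\sim n^{-\theta}\sum_{k\ge0}\frac{\alpha_k}{n^k},\quad B_n\sim\sum_{k\ge0}\frac{\beta_k}{n^k},
\end{equation}
Wang and Wong \cite{WW1,WW2} obtained expansions of Airy and Bessel type. Cao and Li \cite{CL}, whose paper is our starting point, treated a transition point at the origin, assuming real coefficients, $\beta_1=0$ and $\theta\ne0,2$. Simple turning points of second-order equations were also studied in \cite{GBV,FK}, and the determination of the coefficients of a particular solution in \cite{XW}.

Less is known for higher order. Costin and Costin \cite{CC} dealt with separated roots and with a generic crossing of two roots. Garoufalidis and Geronimo \cite{GG} treated $q$-difference equations with $q\to1$, provided that the roots neither collide nor vanish. Closest in aim to the present paper is the work of Tulyakov \cite{T1,T2}. He obtained local asymptotics for recurrences whose solutions have powerlike growth. For rational coefficients he proposed a method of expansions in overlapping domains of the $(n,x)$-plane, which he carried out for the Hermite and Meixner polynomials. For differential equations with one small parameter, the division of a neighbourhood of a turning point into finitely many domains goes back to Iwano and Sibuya \cite{IS}; see \cite{W}. We know of no published theorem which guarantees, for a general recurrence with parameters, that finitely many asymptotic formulas suffice.

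The purpose of this paper is to prove such a theorem. The order, the number of parameters and the nature of the transition points are all arbitrary. The roots of \eqref{1.2} may coalesce with any multiplicity, may vanish or become infinite, and the transition points may merge with one another. Theorem~\ref{t1} gives the finite list of formulas. Theorem~\ref{t2} identifies the functions that take the place of the Airy and Bessel functions. Theorem~\ref{t3} allows coefficients which, as in \eqref{1.3}, have only asymptotic expansions.

Several of our tools are classical. Cyclic vectors, shearing and block diagonalization come from the Hukuhara--Turrittin theory \cite{W}, and the passage from formal to true solutions is Levinson's method, in the discrete form of \cite{BL}. Finiteness comes from the preparation theorem of van den Dries and Speissegger \cite{DS}.

\section{Motivation leading to the main results}

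Consider first a model case of \cite{CL},
\[
P_{n+1}-(2+gn^{-2}+xn^{-\theta})P_n+P_{n-1}=0,\qquad 0<\theta<2,
\]
with $x$ small, and put $b=|x|^{-1/(2-\theta)}$. For $1\ll n\ll b$ the solutions behave like powers of $n$, with errors that are powers of $1/n$ and $n/b$. For $n\gg b$ they behave like products of characteristic roots, with errors that are powers of $b/n$. In between, Bessel functions of a power of $n/b$ appear. We shall see that this pattern is universal.

In general the transition points cannot be read off from \eqref{1.2}. The distances within a cluster of roots may be smaller than the corrections caused by the shift in $n$, and each step that resolves a cluster may create new transition points. One has to show that the process stops, for all $x$ at once. To do so, we measure errors by the distance to a finite set of points, to which new transition points are simply added. We then prove, by induction on the order, that the transformations lose at most a fixed power of the local large parameter.

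Fix a polynomially bounded o-minimal structure on the real field which contains the restricted analytic functions \cite{D}, and call its sets and functions \emph{tame}. The reader may take the structure $\mathbb R_{\rm an}^{\mathbb R}$ of \cite{M}. Its functions are those that can be defined, by finitely many equations, inequalities and quantifiers, from real constants, arithmetic operations, real powers and analytic functions on compact boxes. Algebraic functions and $xn^{-\theta}$ are tame, and so is $f(n\epsilon,\epsilon)$ when $f$ is analytic on a compact box. Complex quantities are split into real and imaginary parts.

We treat two lattices together:
\[
\sigma s=s+1,\ \ s_n=n;\qquad\text{or}\qquad \sigma s=qs,\ \ s_n=q^n,\ \ s>0 .
\]
In the second case $q$ is one of the parameters, and $1<q\le Q$ with $Q$ fixed. We write $f_+(s)=f(\sigma s)$. The system is
\begin{equation}\label{2.1}
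Y(n+1)=A(s_n,x)Y(n),
\end{equation}
where $A$ is a tame function from a tame set $\Omega$ of points $(s,x)$ to $GL_d(\mathbb C)$. A set is \emph{negligible} if the number of lattice points $s_n$ in its fibre over $x$ is bounded independently of $x$. A \emph{cell} is a set
\[
\{(s,x):\ x\in X,\ \alpha(x)<z<\beta(x)\},\qquad z=s-c(x)\ \text{ or }\ z=c(x)-s,
\]
where $X,c,\alpha,\beta$ are tame and $0\le\alpha<\beta\le\infty$. On a cell we put
\begin{equation}\label{2.2}
\eta_\delta=\Big(\frac\alpha z\Big)^\delta+\Big(\frac z\beta\Big)^\delta,\qquad h=\log\frac{z_+}{z}.
\end{equation}
Thus $|h|\sim1/z$ on the lattice $s_n=n$. The norm of a matrix is the Frobenius norm.

\begin{thm}\label{t1}
Apart from a negligible set, $\Omega$ is the disjoint union of finitely many cells, on each of which \eqref{2.1} has a fundamental matrix
\begin{equation}\label{2.3}
Y(n)=T(s_n,x)\,U(n,x)\,\Big(\prod_{k<n}\Lambda(s_k,x)\Big)\,z_n^{G(x)}.
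\end{equation}
Here $T$ is tame and invertible, $\Lambda$ is tame, invertible and diagonal, and $G$ is tame, bounded and commutes with $\Lambda$. The product is normalized at any lattice point of the cell, and $z_n$ is the value of $z$ at $s_n$. Moreover:
\begin{itemize}
\item[(i)] $\|U-I\|\le\frac14\eta_\delta$ for some constant $\delta>0$;
\item[(ii)] for every $\epsilon>0$ there is a tame matrix $U_\epsilon$ such that $\|U(n,x)-U_\epsilon(s_n,x)\|\le\epsilon$ at all lattice points of the cell.
\end{itemize}
\end{thm}

By (i), the explicit matrix $T\,(\prod\Lambda)\,z^G$ is an asymptotic solution away from the two ends of the cell. The transition zones are the places where $z$ is comparable to $\alpha$ or $\beta$. Statement (ii) covers these zones as well, and the next theorem describes them.

\begin{thm}\label{t2}
Let $x=x(\tau)$, $\tau\to\infty$, be a tame curve in the base $X$ of one of the cells. There are continuous matrix functions $U_\alpha$, $U_\beta$, independent of $\tau$, such that
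\begin{equation}\label{2.4}
U(n,x(\tau))=U_\alpha(z_n/\alpha)\,U_\beta(z_n/\beta)+o(1)
\end{equation}
uniformly as $\tau\to\infty$ and $h\to0$. Each of them is either $I$ or, on the limiting range of its argument, of the form
\begin{equation}\label{2.5}
W(\xi)\exp\Big(-\int^\xi\Xi(t)\frac{dt}{t}\Big),\qquad \xi W'(\xi)=B(\xi)W(\xi).
\end{equation}
The matrices $B$ and $\Xi$ are tame functions of one variable, and the values of $\Xi$ commute.
\end{thm}

\begin{thm}\label{t3}
Let \eqref{1.1} have tame coefficients with $a_0\neq0$, for $n\ge1$. Let $r_0\le\dots\le r_{d-1}$ be the moduli of the roots of \eqref{1.2}, and put $e_j=r_j\cdots r_{d-1}$, $e_d=1$. Let $\tilde a_j(n,x)$ be any functions with
\begin{equation}\label{2.6}
|\tilde a_j-a_j|\le Cn^{-p}e_j,\qquad p=2+d(d-1)/2 .
\end{equation}
Then Theorems~\ref{t1} and \ref{t2} hold for the companion system of the equation with coefficients $\tilde a_j$, except that the estimate in {\rm(ii)} is asserted only for $z$ larger than a constant depending on $\epsilon$.
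\end{thm}

\begin{rem}
If $A$ is semialgebraic, then $T$, $\Lambda$ and $c$ are restrictions of semialgebraic functions, since their construction can be carried out in the semialgebraic structure. On the lattice $s_n=n$ the proof gives $(\log\Lambda)''=O(z^{-2})$. By the midpoint rule, the product in \eqref{2.3} then equals $\exp\int^{n-1/2}\log\Lambda\,ds$, up to a constant diagonal factor and a factor $I+O(1/z)$.
\end{rem}

\begin{rem}
The cells do not depend on $\epsilon$. Hence a transfer matrix $A(s_{n-1})\cdots A(s_m)$ of any length is a product of a bounded number of factors. Each factor is a single step, or is $Y(n')Y(m')^{-1}$ with $Y$ given by \eqref{2.3}. In this sense the connection matrices are determined by the recurrence, with arbitrarily small error in $U$.

Two limitations should be noted. We obtain leading terms, whereas \cite{WW1,WW2,CL} give complete expansions in their special cases. Also, a particular solution may enter a cell very close to a recessive direction, and we do not claim a small relative error for such a solution.
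\end{rem}

\section{Preliminary lemmas}

Constants $C$, $c_0$ and those implied by $O$ and $\asymp$ are independent of $s$ and $x$. A matrix function is \emph{well conditioned} if it and its inverse are bounded. The substitution $Y=T\widetilde Y$ replaces $A$ by
\[
T[A]:=T_+^{-1}AT .
\]

We use the following facts from \cite{D}. Derivatives, limits, suprema, eigenvalues and spectral projections of tame objects are tame, and choices, for instance of orthonormal bases, can be made tamely. The fibres of a tame set are unions of a bounded number of points and intervals. A real tame function of $(s,x)$ is $C^1$ and monotone in $s$ off a bounded number of points. In particular, a bounded tame function has uniformly bounded variation in $s$, and a bounded tame function of one variable has a limit at infinity.

We also use the preparation theorem \cite[Theorem 2.1]{DS}. \emph{If $f$ is a real tame function, its domain is covered by finitely many tame sets, on each of which}
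\begin{equation}\label{3.1}
f(s,x)=a(x)\,|s-c'(x)|^{p}\,u(s,x),\qquad |u-1|<\tfrac12,\quad s\ne c'(x),
\end{equation}
\emph{with $a,c',u$ tame and $p$ a real constant.} It follows that a tame function of $t$ which tends to zero at infinity is $O(t^{-\delta})$ for some $\delta>0$.

A \emph{marking} is a tame set $Z$ whose fibres $Z_x$ are finite and contain $0$. We put
\[
\ell=\frac{\dist(s,Z_x)}{\sigma s-s}.
\]
Enlarging $Z$ decreases $\ell$, so it preserves any bound $O(1/\ell)$. We shall enlarge $Z$ finitely many times, always including the end points of the fibres of the tame sets in use. In this section and the next, relations that involve the shift are asserted for $\ell\ge C$, unless the contrary is stated. Then $s,\sigma s,\dots,\sigma^ds$ belong to the same sets. We may therefore argue separately on the pieces of any finite tame partition.

\begin{lem}\label{l31}
For any tame $f$, the marking can be enlarged so that
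\[
|f'|\le C|f|/\dist(s,Z_x),\qquad\text{and hence}\qquad |f_+-f|\le C|f|/\ell .
\]
In particular, if a tame invertible matrix $T$ is diagonal or well conditioned, we may assume that
\begin{equation}\label{3.2}
T_+^{-1}T=I+O(1/\ell).
\end{equation}
\end{lem}

\begin{proof}
We may take $f$ real. Prepare $f$ and $f'$ as in \eqref{3.1}. Add to $Z$ the points $c'$, the end points of the pieces, and the points where $f$ is not $C^1$. Let $r=\dist(s,Z_x)$. On $[s-r/2,s+r/2]$ each of $f$ and $f'$ keeps its sign and is comparable to its value at $s$. Thus $r|f'(s)|\le C|f(s+r/2)-f(s)|\le C|f(s)|$. The rest follows by integration.
\end{proof}

A cell is called \emph{short} if $\beta\le C\alpha$. A cell with $\alpha=0$ and $\beta=\infty$ is always cut at $z=1$. We put $z_*=\sqrt{\alpha\beta}\in[0,\infty]$.

\begin{lem}\label{l32}
Let $f$ be a bounded tame function on a cell. Apart from a negligible set, the cell is a finite union of cells with the same $z$, each of which either is short or satisfies
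\begin{equation}\label{3.3}
|zf'|\le C\eta_\delta,\qquad |f-f_*|\le C\eta_\delta
\end{equation}
for some $0<\delta\le1$. Here $f_*(x)$ is the value, or limit, of $f$ at $z_*$.
\end{lem}

\begin{proof}
Take $f$ real, and prepare $zf'$ as in \eqref{3.1}. Cut the cell at the ends of the pieces, at the points where $f$ is not $C^1$, and at $z=\frac12|c'-c|$ and $z=2|c'-c|$. On a resulting cell with $\beta>4\alpha$ we have $|s-c'|\asymp z$ or $|s-c'|\asymp|c'-c|$. So $zf'$ has constant sign in $s$, and $|zf'|\asymp b(x)z^p$ for some tame $b$ and some constant $p$. Since $f$ is bounded,
\[
\int_\alpha^\beta b\,z^p\frac{dz}z\le C .
\]
If $p>0$, this gives $|zf'|\le C(z/\beta)^p$. If $p<0$, it gives $|zf'|\le C(\alpha/z)^{-p}$. If $p=0$, then $b\le C/\log(\beta/\alpha)$. In that case the tame function $t\mapsto\sup\{b(x):\beta/\alpha\ge t\}$ tends to zero, so $b\le C(\alpha/\beta)^\delta\le C\eta_\delta$. This proves the first estimate, and integration from $z_*$ gives the second.
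\end{proof}

The first estimate in \eqref{3.3} persists on subcells. The lemma can therefore be applied to finitely many functions at once.

Fix a division of matrices into blocks, and call a matrix \emph{off-diagonal} if its diagonal blocks vanish. An invertible block-diagonal matrix $D$ is \emph{$\gamma$-separated}, where $0<\gamma\le1$, if
\[
\gamma\|X\|\le\|X-DXD^{-1}\|\qquad\text{for all off-diagonal }X.
\]

\begin{lem}\label{l33}
Let $D$ be $\gamma$-separated and $\|R\|\le\gamma/8$. There are an off-diagonal matrix $X$ and a block-diagonal matrix $B$, tame if $D$ and $R$ are, such that
\[
(I+X)^{-1}(I+R)D(I+X)=(I+B)D,\qquad \|X\|\le2\|R\|/\gamma,\quad\|B\|\le2\|R\| .
\]
If $\|R\|/\gamma$ is small enough, $(I+B)D$ is $\gamma/2$-separated.
\end{lem}

\begin{proof}
Put $X^D=DXD^{-1}$ and $V=X-X^D$. Then $V$ determines $X$, with $\|X\|\le\|V\|/\gamma$ and $\|X^D\|\le2\|V\|/\gamma$. The equation reads
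\[
V+B=R+RX^D-XB .
\]
As a function of $V+B$, the right side is a contraction of the ball of radius $2\|R\|$. The fixed point is unique, hence tame. Replacing $D$ by $(I+B)D$ changes $X-X^D$ by $O(\|B\|\|V\|/\gamma)$, which gives the last statement.
\end{proof}

\begin{lem}\label{l34}
Let $A=(I+R)D$, where $R=O(1/\ell)$, $D$ is $\gamma$-separated, and $R,D,\gamma$ are tame. For every integer $p\ge0$ one can enlarge the marking so that, where $\gamma\ell\ge C$, there is a well-conditioned tame $T$ with
\[
T[A]=\big(I+O((\gamma\ell)^{-p}\ell^{-1})\big)(I+B)D ,
\]
where $B=O(1/\ell)$ is tame and block-diagonal.
\end{lem}

\begin{proof}
The case $p=0$ is the hypothesis. Suppose that the remainder is $O((\gamma\ell)^{-p}\ell^{-1})$. Where $\gamma\ell$ is large, Lemma~\ref{l33} gives $X=O((\gamma\ell)^{-p-1})$. After the substitution $I+X$, the remainder is $(I+X_+)^{-1}(I+X)-I$. Enlarge the marking so that Lemma~\ref{l31} holds for $X$, and let $\ell'\le\ell$ be the new distance. The remainder is then $O(\|X\|/\ell')=O((\gamma\ell')^{-p-1}/\ell')$. The separation constant is at most halved in each step.
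\end{proof}

\section{Reduction to nearly diagonal form}

A matrix is \emph{nonderogatory} if all its eigenspaces are one-dimensional, or equivalently if it has a cyclic row vector. Such matrices form an open set. We call a matrix function \emph{regular} if its values lie in a compact subset of this set. Bounded companion matrices are regular. Regularity is preserved by small perturbations and by well-conditioned similarities, and it passes to the blocks of a block-diagonal matrix. The next lemma is the main step of the paper.

\begin{lem}\label{l41}
Let $\mu>0$ be tame and bounded, let $B$ be a tame regular $m\times m$ matrix, and suppose that $A=I+\mu B$ is well conditioned. Given a marking with distance $\ell$, there are a larger marking with distance $\ell'$, and a tame $T$, such that for $\ell'\ge C$
\begin{gather}
T[A]=(I+O(1/\ell'))\Lambda,\qquad\Lambda\text{ tame and diagonal},\label{4.1}\\
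\|T\|\le C,\qquad\|T^{-1}\|\le C(1+\mu\ell)^{m(m-1)/2}.\label{4.2}
\end{gather}
\end{lem}

\begin{proof}
The case $m=1$ is trivial, and we use induction on $m$. The bound \eqref{4.2} becomes stronger when $\ell$ decreases, so we may enlarge the marking freely. Wherever $\mu\ell\le C$ we take $T=\Lambda=I$. Thus at each stage we may assume that $\mu\ell$ is large.

\emph{Case 1: the spectrum of $B$ has diameter at least $c_0$}, where $c_0>0$ is any constant. We prove the lemma with the exponent $N=(m-1)(m-2)/2$ in \eqref{4.2}.

Divide the spectrum into two nonempty parts at distance at least $c_0/m$. By Cauchy's formula and Cramer's rule, the two spectral projections are bounded. Orthonormal bases of their ranges form a well-conditioned tame matrix $V$ with $V^{-1}BV=B_1\oplus B_2$. By \eqref{3.2},
\[
V[A]=(I+O(1/\ell))D,\qquad D=(I+\mu B_1)\oplus(I+\mu B_2).
\]
On the block $(1,2)$ we have
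\[
X-DXD^{-1}=\mu(XB_2-B_1X)(I+\mu B_2)^{-1},
\]
and similarly on the block $(2,1)$. Hence $D$ is $\gamma$-separated with $\gamma\asymp\mu$. Lemma~\ref{l34} with $p=N$ transforms the system into
\[
(I+R)\big((I+\mu\widetilde B_1)\oplus(I+\mu\widetilde B_2)\big),
\]
where $R=O((\mu\ell)^{-N}\ell^{-1})$ and $\widetilde B_i=B_i+O(1/(\mu\ell))$. Since $\mu\ell$ is large, both blocks satisfy the hypotheses of the lemma. Let $T$ be the direct sum of the transformations given by induction. By Lemma~\ref{l31}, $\|T_+^{\pm1}\|\asymp\|T^{\pm1}\|$ after a further enlargement of the marking. The remainder $R$ becomes $T_+^{-1}RT_+=O(1/\ell)$, and \eqref{4.1} follows.

\emph{Case 2: the diameter is less than $c_0$.} Let $b=\tr B/m$ and $\rho=1+\mu b$. The eigenvalues of $A$ are bounded away from zero, so $|\rho|\asymp1$ if $c_0$ is small. The scalar $\rho$ can be absorbed in $\Lambda$. We may thus replace $A$ by $A/\rho$ and $B$ by $(B-bI)/\rho$, and assume that $\tr B=0$.

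By compactness and a finite partition, there is a constant row vector $w_0$ such that the matrix with rows $w_0,w_0B,\dots,w_0B^{m-1}$ is well conditioned. Define
\[
w_{k+1}=\mu^{-1}\big((w_k)_+A-w_k\big)=(w_k)_+B+\mu^{-1}\big((w_k)_+-w_k\big).
\]
Lemma~\ref{l31} gives $w_k=w_0B^k+O(1/(\mu\ell))$ for $k\le m$. Hence the matrix $W$ with rows $w_0,\dots,w_{m-1}$ is well conditioned. By construction,
\[
W_+AW^{-1}=I+\mu\Gamma,
\]
where $\Gamma$ is \emph{exactly} a companion matrix, and $\Gamma=WBW^{-1}+O(1/(\mu\ell))$. In particular, $\Gamma$ is bounded and $\tr\Gamma=O(1/(\mu\ell))$.

Let $\kappa$ be the larger of $1/(\mu\ell)$ and the spectral radius of $\Gamma$. Put
\[
S=\diag(1,\kappa,\dots,\kappa^{m-1}),\qquad\nu=\mu\kappa .
\]
The entry of the last row of $\Gamma$ in column $j$, $0\le j<m$, is $O(\kappa^{m-j})$. Therefore $S^{-1}\Gamma S=\kappa\Gamma_1$, where $\Gamma_1$ is a bounded companion matrix and $\tr\Gamma_1=O(1/(\nu\ell))$. Enlarge the marking so that \eqref{3.2} holds for $S$, and let $\ell_1\le\ell$ be the new distance. Then
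\[
S[I+\mu\Gamma]=(I+O(1/\ell_1))(I+\nu\Gamma_1)=:I+\nu B_*,\qquad B_*=\Gamma_1+O(1/(\nu\ell_1)).
\]
This matrix is well conditioned, since it is bounded and the modulus of its determinant is $\asymp1$.

Where $\nu\ell_1\le C$, it equals $I+O(1/\ell_1)$, and \eqref{4.1} holds. Where $\nu\ell_1$ is large, $\kappa$ is the spectral radius of $\Gamma$. There $\Gamma_1$ has an eigenvalue of modulus one, while its trace is small. So $B_*$ is regular and its spectrum has diameter at least $\frac12$, and Case 1 applies to $I+\nu B_*$. Finally, $\|S\|\le C$, $\|S^{-1}\|\le C(\mu\ell)^{m-1}$ and $\nu\le C\mu$. The total exponent is $N+m-1=m(m-1)/2$.
\end{proof}

We now turn to a general $A$, and first reduce it to companion form. Let $w(s)$ be a row vector whose entries are polynomials of degree less than $d$. Let $W$ have the rows
\[
w(\sigma^js)A(\sigma^{j-1}s)\cdots A(s),\qquad0\le j<d .
\]
The values $w(s),\dots,w(\sigma^{d-1}s)$ can be prescribed arbitrarily. Hence, for each $(s,x)$, $\det W$ is a nonzero polynomial of degree at most $d$ in the coefficients of $w$. It is nonzero for some choice of these coefficients in $\{0,\dots,d\}$. On each piece of a finite tame partition we thus have an invertible $W$, and $W_+AW^{-1}$ is a companion matrix. The reduction is valid off a negligible set, with no condition on $\ell$.

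So let $A$ be the companion matrix of \eqref{1.1}. Define $r_j$ and $e_j$ as in Theorem~\ref{t3}, and put
\[
S=\diag(1/e_1,\dots,1/e_d),\qquad \mathbf r=\diag(r_0,\dots,r_{d-1}),\qquad\Theta=S_+^{-1}S .
\]
Then
\begin{equation}\label{4.3}
M:=S[A]=\Theta\,\Gamma\,\mathbf r,
\end{equation}
where $\Gamma$ is the companion matrix with last row $(-a_j/e_j)$. Since $|a_j|\le2^de_j$ and $|a_0|=e_0$, the matrix $\Gamma$ is well conditioned.

\begin{lem}\label{l42}
On any tame set where $\Theta$ is well conditioned, there is a piecewise defined, well-conditioned tame $V$ such that
\[
V^{-1}MV=\bigoplus_K\varrho_KB_K .
\]
Here $\varrho_K>0$ is tame, and $B_K$ is regular and well conditioned. The moduli of eigenvalues from different blocks differ by a factor greater than $2$.
\end{lem}

\begin{proof}
Let $\Theta=\diag(\theta_j)$, and let $\rho_j$ be the eigenvalues of $M$. The coefficient of $w^j$ in $\det(w-M)$ is $a_j\theta_j\cdots\theta_{d-1}$, whose modulus is $\asymp|a_j|$. The Mahler measure of a polynomial of degree $d$ is comparable to its largest coefficient. Applying this after a dilation, we get
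\[
\prod_j\max(|w|,|\rho_j|)\asymp\prod_j\max(|w|,r_j)\qquad(w\ne0).
\]
Let $\mathbf m=\diag(\max(1,r_j/|w|))$. By \eqref{4.3}, the matrix $(I-M/w)\mathbf m^{-1}$ is bounded. The modulus of its determinant is comparable to $\prod|w-\rho_j|/\max(|w|,|\rho_j|)$. Hence $(I-M/w)^{-1}$ is bounded whenever $|w|$ differs from every $|\rho_j|$ by a factor of at least $\sqrt2$.

Order the $|\rho_j|$, and divide them into groups wherever a ratio of consecutive terms exceeds $2$. Let $\varrho_K$ be one of the moduli in the group $K$. Integrate the resolvent over two circles that enclose the group. This shows that its spectral projection $\Pi_K$ is bounded, and that $M^{\pm1}\Pi_K=O(\varrho_K^{\pm1})$. Orthonormal bases of the ranges of the $\Pi_K$ give $V$.

Suppose that some limit of values of $B_K$ has a two-dimensional eigenspace. Along a sequence of points there are then numbers $w\neq0$, and two-dimensional subspaces on whose unit vectors $(I-M/w)v\to0$. In particular,
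\[
v_j-\theta_j(r_{j+1}/w)v_{j+1}\to0,\qquad0\le j\le d-2 .
\]
Let $j_0$ be the largest index with $r_{j_0}\le|w|$, or $0$ if there is none. Choose a unit vector $v$ in the subspace with $v_{j_0}=0$. Then $|v_j|\le C|v_{j+1}|+o(1)$ for $j<j_0$, and $|v_{j+1}|\le C|v_j|+o(1)$ for $j\ge j_0$. Hence $v\to0$, which is absurd. So $B_K$ is regular.
\end{proof}

\begin{lem}\label{l43}
For every tame invertible $A$ there are a marking, a tame $T$ and a tame diagonal $\Lambda$ such that
\begin{equation}\label{4.4}
T[A]=(I+R)\Lambda,\qquad R=O(1/\ell)\quad\text{for }\ell\ge C .
\end{equation}
If $A$ is a companion matrix and $\sigma s=s+1$, one can take $T=ST_0$ with $\|T_0\|\le C$ and $\|T_0^{-1}\|\le C|s|^{d(d-1)/2}$.
\end{lem}

\begin{proof}
By \eqref{3.2}, we may assume that $\Theta=I+O(1/\ell)$. Lemma~\ref{l42} gives $V[M]=(I+O(1/\ell))D$, where $D=\bigoplus\varrho_KB_K$. On a block $(K,L)$ with $K\ne L$, either the map $X\mapsto DXD^{-1}$ or its inverse is bounded and has all its eigenvalues of modulus less than $\frac12$. By Cramer's rule, $D$ is $\gamma$-separated with $\gamma$ constant.

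Apply Lemma~\ref{l34} with $p=d(d-1)/2$. The new blocks are $\varrho_K\widetilde B_K$ with $\widetilde B_K=B_K+O(1/\ell)$, and the remainder is $O(\ell^{-p-1})$. Now apply Lemma~\ref{l41} to each $\widetilde B_K$, with $\mu=1$ and $B=\widetilde B_K-I$. By \eqref{4.2}, the remainder becomes $O(1/\ell)$. The last assertion follows from \eqref{4.2} and from $\ell\le|s|$.
\end{proof}

\section{Formal asymptotic solutions}

For a matrix $\Lambda=\bigoplus\lambda_KI_K$ with scalar blocks, put
\[
\gamma_{KL}=\frac{|\lambda_K-\lambda_L|}{\max(|\lambda_K|,|\lambda_L|)},\qquad
\omega_{KL}=\frac1h\log\Big|\frac{\lambda_K}{\lambda_L}\Big| .
\]
A \emph{window} is the part of a fibre of a cell on which $z$ lies between $z_0/N$ and $Nz_0$, for some $z_0$ and a fixed $N$.

\begin{lem}\label{l51}
Let $\epsilon_0>0$ be small. Apart from a negligible set, $\Omega$ is a finite disjoint union of cells on which $h$ is bounded and has constant sign, and
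\begin{equation}\label{5.1}
T[A]=(I+R)\,\Lambda\,\e^{hG},\qquad\|R\|\le\tfrac12,
\end{equation}
whenever $s$ and $\sigma s$ lie in the cell. All these matrices are tame, $\Lambda=\bigoplus\lambda_KI_K$, and $G=\bigoplus G_K(x)$ is bounded. Each cell is of one of two types.
\begin{itemize}
\item[(S)] $\beta\le(1+\epsilon_0)\alpha$, $G=0$, $R=O(h)$, and each $\omega_{KL}$ has constant sign.
\item[(L)] $R=O(\epsilon_0\eta_\delta h)$. For a constant $H\ge2\sup\|G\|+1$, each $\omega_{KL}$ satisfies throughout the cell one of
\[
\omega_{KL}>H,\qquad\omega_{KL}<-H,\qquad\omega_{KL}=g_{KL}(x)+O(\eta_\delta),
\]
with $g_{KL}$ tame and bounded.
\end{itemize}
The number $\delta\in(0,1]$, the bound on $G$ and the implied constants do not depend on $\epsilon_0$. On each window, any two values of $h$ are comparable. So are any two values of $\gamma_{KL}$, except on cells where $h$ is bounded away from zero.
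\end{lem}

\begin{proof}
The set $\{\ell\le C\}$ is negligible on the lattice $s_n=n$. It is also negligible on the lattice $s_n=q^n$ if $q\le q_0:=1+1/(2C)$, because it then lies within a bounded number of steps of the positive points of $Z_x$. We call these lattices \emph{fine}, and those with $q>q_0$ \emph{coarse}. The constant $C$ is chosen large enough for the next two paragraphs.

\emph{Fine lattices.} Start from \eqref{4.4}, with $\Lambda=\diag(\lambda_i)$. Enlarge the marking so that Lemma~\ref{l31} holds for all $\lambda_i$, $\lambda_i'$ and $\gamma_{ij}$, and so that each $|\lambda_i|-|\lambda_j|$ has constant sign between marked points. Cut the gaps of $Z_x$ at their midpoints. We obtain cells on which $z=\dist(s,Z_x)$ and $|h|\asymp1/\ell$. The statements about windows follow from Lemma~\ref{l31} and from $|h|\asymp(\sigma s-s)/z$. By \eqref{4.4}, any short subcell can be cut into finitely many cells of type (S).

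Let $\|R\|\le C_0/\ell$ in \eqref{4.4}. Join $i$ and $j$ if $\gamma_{ij}<8C_0/\ell$, and take the connected components as blocks. After a finite partition the blocks are fixed. Since $|1-\lambda_i/\lambda_j|\ge\gamma_{ij}$, the matrix $\Lambda$ is $8C_0/\ell$-separated. Apply Lemma~\ref{l33}, and put $V=I+X$. Let $\lambda_K$ be one of the $\lambda_i$ in the block $K$. The corresponding block of $V^{-1}T[A]V$ is $\lambda_K(I+O(1/\ell))$. Taking logarithms, we get
\begin{equation}\label{5.2}
V^{-1}\,T[A]\,V=\bigoplus_K\lambda_K\e^{hB_K},
\end{equation}
where $V$ is tame and well conditioned, and each $B_K$ is tame and bounded.

\emph{Coarse lattices.} Take $z=s$, so that $h=\log q\in[\log q_0,\log Q]$. Short cells are now negligible. Reduce $A$ to companion form, and choose a marking so that Lemma~\ref{l31} holds for $S$. Discard the points $s$ that lie within a factor $2Q$ of a positive marked point. On what remains $\Theta$ is well conditioned, so Lemma~\ref{l42} applies. A compact subset of $GL_m(\mathbb C)$ is covered by finitely many compact boxes near which some branch of the matrix logarithm is analytic. Hence we again obtain \eqref{5.2}, with $\lambda_K=\varrho_K$.

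\emph{Conclusion, for both kinds of lattice.} Put $B=\bigoplus B_K$ and $H=2\sup\|B\|+1$. Cut the cells according to the tame conditions $\omega_{KL}>H$, $\omega_{KL}<-H$ and $|\omega_{KL}|\le H$. In the last case $\omega_{KL}$ is tame. Apply Lemma~\ref{l32} to the entries of $V$ and $B$, and to the bounded $\omega_{KL}$. The short cells that arise have been dealt with. On the others, let $G$ be the value of $B$ at $z_*$. By \eqref{3.3},
\[
V_+^{-1}V=I+O(\eta_\delta h),\qquad \e^{hB}=(I+O(\eta_\delta h))\,\e^{hG}.
\]
So $TV$ gives the form \eqref{5.1} with $R=O(\eta_\delta h)$.

Finally, replace $(\alpha,\beta)$ by $(N\alpha,\beta/N)$, where $N^{-\delta}=\epsilon_0$. The parts removed are short, and $z_*$ is unchanged. The old $\eta_\delta$ is $\epsilon_0$ times the new one. The cell is now of type (L).
\end{proof}

Since $\e^{hG}=(z_+/z)^G$, the matrix
\begin{equation}\label{5.3}
\Phi(n)=\Big(\prod_{k<n}\Lambda(s_k)\Big)z_n^G
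\end{equation}
satisfies $\Phi(n+1)=D(n)\Phi(n)$, where $D=\Lambda\e^{hG}$. Thus $T\Phi$ is our formal solution.

\section{Asymptotic nature of the formal solutions}

Fix one of the cells, and put $\widetilde R=I-(I+R)^{-1}$. By \eqref{5.1}, the matrix $Y=TU\Phi$ solves \eqref{2.1} if and only if $E=U-I$ satisfies
\begin{equation}\label{6.1}
E(k)-D(k-1)E(k-1)D(k-1)^{-1}=F(k)
\end{equation}
with $F(k)=\widetilde R(k-1)U(k)$.

On the block $(K,L)$, conjugation by $\Phi(n)\Phi(k)^{-1}$ acts as $\psi(n,k)(z_n/z_k)^{\mathcal G}$. Here
\[
\mathcal GX=G_KX-XG_L,\qquad\psi(n,k)=\prod_{k\le j<n}\frac{\lambda_K(s_j)}{\lambda_L(s_j)},
\]
and $\psi(n,k)=1/\psi(k,n)$ for $n<k$. Let $P$ be a projection that commutes with $\mathcal G$, and let $n_0$ be a \emph{base index}. Then
\begin{equation}\label{6.2}
\sum_{n_0<k\le n}\psi(n,k)\,(z_n/z_k)^{\mathcal G}\,PF_{KL}(k)
\end{equation}
solves this block of \eqref{6.1} with right side $PF_{KL}$. For $n<n_0$ the sum means $-\sum_{n<k\le n_0}$.

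\begin{lem}\label{l61}
There is a solution operator $E=\mathcal KF$ for \eqref{6.1}, made up of sums \eqref{6.2}, with the following properties. On a cell of type {\rm(S)}, if $\|F(k)\|\le|h_{k-1}|$ then $\|E\|\le C\log(\beta/\alpha)$. On a cell of type {\rm(L)}, if $\|F(k)\|\le\eta_\delta(z_k)|h_{k-1}|$ then
\[
\|E(n)\|\le C\eta_{\delta/4}(z_n),
\]
and the terms with $z_k/z_n\notin[1/N,N]$ contribute $O(N^{-\delta/4})$. The constants do not depend on $\epsilon_0$.
\end{lem}

\begin{proof}
Write $\omega=\omega_{KL}$ and $t=z_n/z_k$. By \emph{summing from $z_0$} we mean that $n_0$ is the lattice point of the cell nearest to $z=z_0$. It is infinite if $z_0$ is $0$ or $\infty$. For $k\le n$ we have
\[
\log|\psi(n,k)|=\sum_{k\le j<n}\omega_jh_j,\qquad\log t=\sum_{k\le j<n}h_j,
\]
and the $h_j$ have one sign. So, for all $n$ and $k$, $|\psi(n,k)|=t^{\bar\omega}$, where $\bar\omega$ is an average of values of $\omega$.

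For type (S), take $P=I$. Sum from $\beta$ if $\omega\ge0$, and from $\alpha$ otherwise. Then $|\psi|\le1$, and $\sum|h_j|\le\log(\beta/\alpha)$.

For type (L), if $\omega>H$, take $P=I$ and sum from $\beta$. The kernel in \eqref{6.2} is then at most $t^{H-\|\mathcal G\|}\le t$. If $\omega<-H$, sum from $\alpha$, and the kernel is at most $1/t$.

In the remaining case $|\psi(n,k)|\asymp t^g$ with $g=g_{KL}$, because $\sum\eta_\delta|h|\le C$. Choose a tame $\kappa(x)\in[\delta/4,3\delta/4]$ such that $\pm\kappa$ stay at a fixed positive distance from the real parts of the eigenvalues of $g+\mathcal G$. Let $P_1$, $P_2$, $P_3$ be the spectral projections for real parts above $\kappa$, below $-\kappa$, and in between. They are tame and bounded. For these projections sum from $\beta$, $\alpha$ and $z_*$, respectively. By Cauchy's formula, the three kernels are
\[
O(t^\kappa)\quad(t\le1),\qquad O(t^{-\kappa})\quad(t\ge1),\qquad O(\max(t,1/t)^\kappa).
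\]

Since $h$ is bounded, the sums are dominated by integrals with respect to $dz/z$. For $P_1$ we obtain
\[
\int_{z_n}^\beta\Big(\frac{z_n}z\Big)^\kappa\eta_\delta(z)\frac{dz}z\le C\Big(\frac\alpha{z_n}\Big)^\delta+C\Big(\frac{z_n}\beta\Big)^\kappa ,
\]
and $P_2$ is symmetric. These bounds also cover the cases $|\omega|>H$. For $P_3$ and $z_n\le z\le z_*$, the integrand is
\[
(z/z_n)^\kappa\eta_\delta(z)\le2(\alpha/z_n)^\delta(z_n/z)^{\delta-\kappa},
\]
and the case $z_n\ge z_*$ is symmetric. In every case the integrand is $O(\min(z/z_n,z_n/z)^{\delta/4})$, which gives the statement about distant terms.
\end{proof}

Let $\mathcal A$ be the class of functions on the lattice points of the cell that are uniform limits of bounded tame functions. It is closed under products and under uniform limits.

\begin{lem}\label{l62}
Let $F(k)=h_{k-1}f(k)$, where $f\in\mathcal A$ and $\|f\|\le C\eta_\delta$. Then $\mathcal KF\in\mathcal A$. Moreover, the block $(\mathcal KF)_{KL}$ tends to zero uniformly as $h\to0$ and $\gamma_{KL}/|h|\to\infty$.
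\end{lem}

\begin{proof}
Let $\epsilon>0$. By Lemma~\ref{l61}, we may restrict each sum \eqref{6.2} to a window about $z_n$, with an error at most $\epsilon$. On this range $\psi$ and $(z_n/z_k)^{\mathcal G}$ are bounded, and $\sum|h|\le C$. With a further error $\epsilon$, we may therefore take $f$ to be tame. Call the resulting sum $\Sigma$. From now on constants may depend on $\epsilon$. We choose $H_1$ large and then $h_0$ small, and distinguish three tame cases according to the values of $h$ and $\gamma=\gamma_{KL}$ at $s_n$.

(a) $|h|\ge h_0$. The window contains a bounded number of points $\sigma^js_n$. Each term of $\Sigma$, and the condition for it to occur, is tame in $(s_n,x)$. So $\Sigma$ is tame.

(b) $|h|<h_0$ and $\gamma\ge H_1|h|$. We have
\[
\psi(n,k)=\frac{\psi(n,k)-\psi(n,k+1)}{1-\lambda_L(s_k)/\lambda_K(s_k)} .
\]
The reciprocal of the denominator is tame and $O(1/\gamma)$ on the window, so its variation is $O(1/\gamma)$. Summation by parts shows that the partial sums of $\psi$ are $O(1/\gamma)$. The remaining factor in $\Sigma$ has supremum and variation $O(h)$. A second summation by parts gives $\Sigma=O(h/\gamma)$, which is less than $\epsilon$ for large $H_1$. This also proves the last statement of the lemma.

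(c) $|h|<h_0$ and $\gamma<H_1|h|$. Now $w=h^{-1}\log(\lambda_K/\lambda_L)$ is tame and bounded on the window, and $\psi(n,k)=\exp\sum w_jh_j$. Recall that $h_j=\log z_{j+1}-\log z_j$, and that all the functions involved have bounded variation. Both this sum and $\Sigma$ may therefore be replaced by integrals with respect to $dz/z$, between tame limits, with an error $O(h_0)$. These integrals are approximated within $\epsilon$ by Riemann sums with a fixed number of nodes, and such sums are tame.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
By Lemmas~\ref{l51} and \ref{l61}, the operator $U\mapsto\mathcal K[\widetilde RU]$ has norm $O(\epsilon_0)$ on bounded functions. For small $\epsilon_0$, the equation
\begin{equation}\label{6.3}
U=I+\mathcal K[\widetilde RU]
\end{equation}
is solved by its Neumann series, and $\|U-I\|\le C\epsilon_0\eta_{\delta/4}$. For type (S) we have used that $\eta_{\delta/4}\ge1$. This gives (i), after renaming $\delta$. In particular $U$ is invertible, so $TU\Phi$ is a fundamental matrix.

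The function $\widetilde R/h$ is tame and $O(\eta_\delta)$. By Lemma~\ref{l62} and induction, every term of the Neumann series lies in $\mathcal A$. Hence so does $U$, which is (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Along the curve, every real tame function of $\tau$ has a finite or infinite limit. If $\beta/\alpha\to1$, the sums \eqref{6.2} tend to zero and $U\to I$. We exclude this case. Let $b$ be an end $\alpha$ or $\beta$, with $0<b<\infty$, near which $h\to0$. Put $z=b\xi$, and let $\xi$ range over a compact subset of $(0,\infty)$.

For a bounded tame function of $(s,x)$, the resulting functions of $\xi$ have uniformly bounded variation and converge pointwise to a tame limit. Their restrictions to the lattice, regarded as step functions of $\xi$, therefore converge in $L^1$. Since $U\in\mathcal A$, it too converges in $L^1$.

Each ratio $\gamma_{KL}/|h|$ either stays bounded or tends to infinity uniformly. The first alternative defines an equivalence relation on the blocks. By \eqref{6.3} and Lemma~\ref{l62}, the blocks of $U$ that join different classes tend to zero uniformly.

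Restrict attention to one class, and let $\lambda$ be one of its $\lambda_K$. On this class $D=\lambda\e^{h\Xi_\tau}$, where
\[
\Xi_\tau=h^{-1}\log(\Lambda/\lambda)+G
\]
is tame and bounded. By \eqref{6.1}, the increments of the corresponding diagonal block of $U$ are $O(h)$. This block therefore converges uniformly to a Lipschitz function. Thus $U$ converges uniformly to a limit $U_b(\xi)$, which is block-diagonal with respect to the classes.

Let $\Xi$ be the direct sum of the limits of the $\Xi_\tau$. Let $R_0$ be the part of $\lim\widetilde R/h$ that is block-diagonal with respect to the classes. Both are tame in $\xi$, and the values of $\Xi$ commute. Summing \eqref{6.1} and passing to the limit gives
\[
\xi U_b'=\Xi U_b-U_b\Xi+R_0U_b .
\]
Hence $W=U_b\exp\int^\xi\Xi\,dt/t$ satisfies $\xi W'=(\Xi+R_0)W$, which is \eqref{2.5}.

For an end equal to $0$ or $\infty$, or one near which $h$ does not tend to zero, put $U_b=I$. In the latter case $h\to0$ forces $z/b$ to tend to $0$ or $\infty$. If $\beta/\alpha$ is bounded, \eqref{2.4} holds with $U_\beta=I$ and with $U_\alpha$ extended by continuity. Otherwise (i) gives $\|U_\alpha(\xi)-I\|\le\xi^{-\delta}$ and $\|U_\beta(\xi)-I\|\le\xi^\delta$. For fixed $N$, \eqref{2.4} then holds on $z\le N\alpha$ and on $z\ge\beta/N$. In between, both sides are $I+O(N^{-\delta})$. Letting $N\to\infty$ completes the proof.
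\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
We use the transformations built for the tame equation. By \eqref{2.6}, the matrix $\Gamma$ in \eqref{4.3} changes by $O(n^{-p})$. So $M$ is multiplied on the left by $I+O(n^{-p})$. By the last statement of Lemma~\ref{l43}, and since $z\le n$, the remainder $R$ in \eqref{5.1} acquires an extra term $O(z^{-2})$.

On cells of type (S) this term is $O(h)$. On cells of type (L) it is $O(\alpha^{-1}\eta_\delta h)$, and $\alpha\ge1/\epsilon_0$ by the last step of the proof of Lemma~\ref{l51}. Hence the proof of (i) is unchanged. The extra term contributes $O(1/z)$ to $\widetilde R/h$. In the definition of $\mathcal A$ we now require approximation within $\epsilon$ only for $z\ge z_\epsilon$. The proofs of Lemma~\ref{l62}, of (ii) and of Theorem~\ref{t2} involve only windows, so they apply as they stand.
\end{proof}

\section{Examples}

Equation \eqref{1.3} with $\alpha_0\ne0$ is covered by Theorem~\ref{t3}, with $d=2$ and $p=3$. Indeed, truncating both series after the terms of order $n^{-2}$ makes an error $O(n^{-3}(1+|x|n^{-\theta}))$, and this is $O(n^{-3}e_1)$ for large $n$. Thus $x$ and the coefficients may be complex, and there is no restriction on $\beta_0$, $\beta_1$ or the real number $\theta$.

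To see the construction at work, consider a transition point of multiplicity $d$ at the origin:
\begin{equation}\label{7.1}
\Delta^dy+\sum_{k=0}^{d-1}\frac{c_k(n)}{n^{d-k}}\Delta^ky=\frac x{n^\theta}\sum_{k=0}^{d-1}b_k(n)\Delta^ky,\qquad0<\theta<d .
\end{equation}
Here $\Delta$ is the forward difference, $b_k$ and $c_k$ are analytic in $1/n$, and $b_0(\infty)=1$. Let $x\to0$ along a ray, and put $\zeta=xn^{d-\theta}/(d-\theta)^d$.

For bounded $\zeta$, use the coordinates $v_k=n^k\Delta^ky$. Then
\[
v(n+1)=\big(I+n^{-1}B(\zeta)+O(n^{-2})\big)v(n),\qquad (Bv)_k=kv_k+v_{k+1},
\]
where $v_d=(d-\theta)^d\zeta v_0-\sum c_k(\infty)v_k$. For small $\zeta$ this is \eqref{5.1} with $z=n$, $\Lambda=I$, $G=B(0)$ and $R=O((|\zeta|+1/n)/n)$. The range $|\zeta|\asymp1$ is covered by cells of type (S). There the differential system in Theorem~\ref{t2} is equivalent to
\begin{equation}\label{7.2}
\prod_{j=1}^d\Big(\zeta\frac d{d\zeta}-\nu_j\Big)w=\zeta w ,
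\end{equation}
where the numbers $(d-\theta)\nu_j$ are the zeros of $\sum_{k=0}^dc_k(\infty)\,r(r-1)\cdots(r-k+1)$, with $c_d=1$. If no two $\nu_j$ differ by an integer, a basis of solutions of \eqref{7.2} is
\[
\zeta^{\nu_j}\,{}_0F_{d-1}\big(\,;(1+\nu_j-\nu_i)_{i\ne j};\zeta\big),\qquad j=1,\dots,d .
\]
For \eqref{1.3} with $\beta_0=2$ and $\beta_1=0$, these give Bessel functions of order $\nu_1-\nu_2=\sqrt{1+4\beta_2}/(2-\theta)$, in agreement with \cite{CL}.

For large $\zeta$, put $\mu=(xn^{-\theta})^{1/d}$ and $v_k=\mu^{-k}\Delta^ky$. The matrix of the system becomes $I+\mu B(\mu,1/(n\mu))$, where $B$ is analytic near $(0,0)$ and $B(0,0)$ is a cyclic permutation. Its eigenvalues are simple. Diagonalizing it gives \eqref{5.1} with $G=0$ and $R=O((|\mu|+|n\mu|^{-1})/n)$.

As a second example, every family in the Askey scheme \cite{KLS} has recurrence coefficients that are rational in $n$, the variable and the parameters. By Theorem~\ref{t1}, finitely many formulas \eqref{2.3} describe, for instance, the solutions of the Wilson or Racah recurrence, however the degree, the complex variable and the four parameters vary. In the $q$-Askey scheme the coefficients are rational in $q^n$, $q$, the variable and the parameters. Taking $s=q^{-n}$, we reach the same conclusion for the Askey--Wilson and $q$-Racah recurrences, uniformly for $1/Q\le q<1$.

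Finally, let the coefficients be rational in $q$ and $q^n$, where $q=\e^{\mathrm i\epsilon}$ and $0<\epsilon\le1$. For $0\le n\epsilon\le2\pi$ they are tame in $(n,\epsilon)$. Theorems~\ref{t1} and \ref{t2} then give the leading terms of uniform fundamental systems in the setting of \cite{GG}, without the hypothesis that the characteristic roots neither collide nor vanish.

\end{document}
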